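# NONPARAMETRIC ESTIMATION OF THE SURVIVOR FUNCTION FROM PREVALENT COHORT DATA WITHOUT INDEPENDENT CENSORING

Claude

*Autonomous unpublished manuscript*

Inference from a prevalent cohort with follow-up ordinarily assumes that the residual lifetimes are censored independently. In an incident cohort this assumption cannot simply be dropped, since the survivor function is then not identified. We show that in a prevalent cohort it can. Whatever the incidence, the survivor function is identified under censoring that depends arbitrarily on the time of death, provided that deaths just after recruitment are unlikely to be missed. No copula, covariate or tracing study is needed. We determine the minimax rates of estimation. If the dropout hazard given the time of death is bounded, the rate is $n^{-1/3}$ when incidence is unspecified and $n^{-3/7}$ when it is stationary. Under stationarity, a single estimator is uniformly strongly consistent for every censoring mechanism and adapts to its severity. If dropout is governed by the time to death, through an unknown mechanism, conditional survival probabilities can be estimated at rate $n^{-1/2}$. For smooth densities this remains true with unspecified incidence, unless the hazard is constant.

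*Key words and phrases.* Prevalent cohort, length-biased sampling, left truncation, dependent censoring, identifiability, minimax rate, weak convergence.

## 1. Introduction

A prevalent cohort study recruits subjects who already have a disease, records how long each has had it, and follows them until death or censoring. If nothing is assumed about incidence, one conditions on the durations at entry and uses the product-limit estimator [26]. If incidence is constant (*stationarity*), the lifetimes are length-biased, and the unconditional NPMLE of Vardi [24] has smaller variance. Its large sample theory is due to Vardi and Zhang [25] under multiplicative censoring, and to Asgharian, M'Lan and Wolfson [2] and Asgharian and Wolfson [3] for studies with follow-up. See [19] for later developments.

Both analyses suppose that, given the duration at entry, the time to dropout is independent of the time to death. The censoring called informative in [3] is no exception: the dependence there arises only because the two total times share the duration at entry.

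Independence is reasonable when censoring is due almost entirely to the end of the study, as in the Canadian Study of Health and Aging discussed in [3]. It is hard to defend when subjects are lost because their health is failing. For an incident cohort the consequences are classical. The survivor function is not identified [21], and only bounds are available [17]. The known remedies add structure or outside information. They use a known copula [28], a known censoring bias function [18], a parametric copula [7, 8], covariates entering a structural model [11], an excluded covariate together with an Archimedean copula [20], or the tracing of lost subjects [15].

This paper shows that a prevalent cohort needs none of these. At every disease duration it contains subjects who have only just been recruited, and whom dropout has not yet had time to select. Consider three censoring schemes:

(i) The censoring mechanism is unrestricted.

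(ii) Given the duration at entry and the time of death, the dropout hazard is bounded early in follow-up and is otherwise arbitrary. This covers dropout driven, with bounded hazard, by any frailty or unobserved disease process.

(iii) The chance that a death is observed is an unknown positive function of the time from recruitment to death. This contains the model of [3], but also allows subjects to leave because death is near.

For the survivor function $S$ from onset, and a sample of size $n$, we obtain the following rates.

| Censoring | Stationary incidence | Unspecified incidence |
|---|---|---|
| (i) | $n^{-1/3}$ | not identified |
| (ii) | $n^{-3/7}$ | $n^{-1/3}$ |
| (iii) | $n^{-1/2}$ | $n^{-1/2}$, unless the hazard is constant |

The rates in the first two rows are minimax. They are special cases of formulas for a whole scale of censoring mechanisms (Theorems 3 and 4). The last row refers to $S(t)/S(t_0)$ with $t_0>0$, and its second entry assumes smooth densities. The first row is included for comparison: its upper bound can be obtained from the durations at entry alone [14, 27], and its second entry is the phenomenon of [21]. To our knowledge the other two rows are new. The second row shows that stationarity, which affects only the variance under independent censoring, improves the rate under dependent censoring.

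Several of the ideas have antecedents. New entrants play the part of the refreshment samples of panel surveys [12], and identification from a limit at time zero occurs in [11]. Estimation from a narrow window of follow-up is used, for another purpose, in period analysis [6]. We calibrate the observed deaths against the distribution of durations at entry, in the manner of Brass's growth balance method [5]. Under (iii) the duration at entry is an instrument for selection in the sense of [9], although we need no completeness condition and only a short follow-up.

The paper is arranged as follows. Section 2 describes the model and the estimator under stationarity, and Section 3 gives its basic expansion. Sections 4, 5 and 6 treat uniform consistency, weak convergence and optimality. Section 7 removes stationarity, and Section 8 contains some final comments.

## 2. Preliminaries and the different censoring schemes

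### 2.1. Preliminaries

The lifetime from onset has distribution function $F$, density $f$, survivor function $S$, hazard $\lambda$ and cumulative hazard $\Lambda$. For a recruited subject, let $A$ be the duration at entry, $R$ the residual lifetime, $X=A+R$ the total lifetime, and $C\in[0,\infty]$ the residual censoring time. We observe $n$ independent copies of $(A,R\wedge C,\delta)$, where $\delta=1\{R\le C\}$.

We keep the usual assumption of independent truncation, so that $(A,R)$ has density

$$\pi(a,r)=q(a)\,\frac{f(a+r)}{S(a)},\tag{2.1}$$

where $q$ is the density of $A$. Under stationarity $q=\theta:=S/\mu$, where $\mu$ is the mean of $F$, and $\pi(a,r)=f(a+r)/\mu$. The conditional law of $C$ given $(A,R)$ is unknown.

The unit of time is at our disposal and should be thought of as short. Only the first unit of follow-up will be used. Fix a constant $B\ge10$. The sign $\lesssim$ hides a factor depending only on $B$, and $n$ is taken larger than a number depending only on $B$. We write $\mathbb P_n$ for the empirical measure, and put

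$$\ell_n=n^{-1}\log n,\qquad b_n=n^{-1/2}(\log n)^{3/2}.$$

### 2.2. The censoring schemes

Our assumptions concern only the probability that a death is observed,

$$K(a,r)=P(\delta=1\mid A=a,R=r).$$

Let $\rho:[0,1]\to[0,1]$ be continuous and nondecreasing. For all $a$ and $0<r\le1$, consider the conditions

$$K(a,r)\ge1-\rho(r),\tag{2.2}$$

$$|K(a,r)-w(r)|\le\rho(r)\quad\text{for some measurable }w\text{ with values in }[1/B,1].\tag{2.3}$$

The first implies the second, with $w\equiv1$.

Scheme (i) is (2.2) with $\rho\equiv1$. Scheme (ii), with dropout hazard at most $L$, satisfies (2.2) with $\rho(r)=\min(Lr,1)$. So does any model in which, given $A$, the pair $(R,C)$ has a copula density bounded by $L_1$ and $P(C<r\mid A)\le L_2r$, with $L=L_1L_2$. Scheme (iii) is (2.3) with $\rho\equiv0$. In the model of [3], $w(r)=P(C\ge r)$.

Let $\mathcal P(\rho)$ be the class of stationary models that satisfy (2.3) and

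$$f\le B,\qquad\mu\le B,\qquad S(2)\ge1/B.$$

These conditions imply $\mu\ge2/B$. Sections 3–6 concern this class.

### 2.3. The estimator under stationarity

For $0<h\le1$ and $t\ge0$, let $g_t(x)=\{1-(x-t)/h\}1\{t<x\le t+h\}$. Integration by parts gives

$$\theta(t)=\frac1hP(t<A\le t+h)+\frac1\mu\int g_t\,dF.\tag{2.4}$$

The first term is unaffected by censoring. The second is of order $h$, and we estimate it from early deaths.

Put $W(s)=\int_0^sw$ and, for $s\le x\wedge1$, put $W_x(s)=\int_0^sK(x-r,r)\,dr$. For bounded $v$ and $s\le1$,

$$E[\delta1\{R\le s\}v(X)]=\frac1\mu\int v(x)W_x(x\wedge s)\,dF(x),\qquad|W_x(s)-W(s)|\le s\rho(s).\tag{2.5}$$

Let $\phi(x)=\min\{(x-1)_+,1\}$ and $\bar p=P(1<A\le2)$. Then $\mu^{-1}\int\phi\,dF=\bar p\ge B^{-2}$, and (2.5) gives

$$\big|\bar p^{-1}E[\delta1\{R\le s\}\phi(X)]-W(s)\big|\le s\rho(s).\tag{2.6}$$

We therefore let $\widehat W(s)$ be the point of $[s/(2B),2s]$ nearest to

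$$\mathbb P_n[\delta1\{R\le s\}\phi(X)]\big/\mathbb P_n(1<A\le2).$$

Here and below, a ratio with denominator zero is taken to be zero. The function $\widehat W$ is nondecreasing.

With $\eta=h^2$ and $x_n=\eta\wedge n^{-1/2}$, define

$$\hat\theta_h(t)=\frac1h\mathbb P_n(t<A\le t+h)+\mathbb P_n\left[\frac{\delta1\{R\le\eta,\ X>x_n\}g_t(X)}{\widehat W(X\wedge\eta)}\right],$$

and let $\widetilde S_h=\hat\theta_h/\hat\theta_h(0)$ and $\widehat S_h=\widetilde S_h\wedge1$. We have

$$|\widehat S_h(t)-S(t)|\le2\mu\{|\hat\theta_h(t)-\theta(t)|+|\hat\theta_h(0)-\theta(0)|\}.\tag{2.7}$$

Indeed, the right side is at least 1 if $\hat\theta_h(0)<1/(2\mu)$. Otherwise (2.7) follows from

$$\hat\theta_h(0)\{\widetilde S_h(t)-S(t)\}=\hat\theta_h(t)-\theta(t)-S(t)\{\hat\theta_h(0)-\theta(0)\}.\tag{2.8}$$

## 3. Asymptotics: general overview and master equation

The two terms of $\hat\theta_h$ have variances of order $1/(nh)$ and $h/(n\eta)$, which explains the choice $\eta=h^2$. Dependent censoring distorts only the second term, and by a relative amount $\rho(\eta)$. The bias is therefore of order $h\rho(h^2)$. We now make this precise.

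We use the relative deviation inequality of Vapnik and Chervonenkis ([4], Theorem 5.1) in the following form. For a VC class $\mathcal Q$ of events there is a constant $c_0$, depending only on its index, such that with probability at least $1-n^{-2}$,

$$|\mathbb P_nQ-PQ|\le c_0\{(\ell_nPQ)^{1/2}+\ell_n\}\qquad\text{for all }Q\in\mathcal Q.\tag{3.1}$$

Let $\mathcal Q$ consist of the events $\{A\in I\}$ and $\{\delta=1,R\le s,X\in I\}$, where $I$ is an interval and $s\le1$. Let $\Omega_n$ be the event (3.1). Define

$$\psi_t=\frac{1\{t<A\le t+h\}}h+\frac{\delta1\{R\le\eta<X\}g_t(X)}{W(\eta)},\qquad Q_t=\{\delta=1,\ R\le\eta,\ t<X\le t+h\}.$$

Since $f\le B$ and $W(\eta)\ge\eta/B$,

$$PQ_t\lesssim h^3,\qquad0\le\psi_t\lesssim h^{-2},\qquad P\psi_t\lesssim1,\qquad P\psi_t^2\lesssim h^{-1}.\tag{3.2}$$

**LEMMA 1** (Master equation). *For every model in $\mathcal P(\rho)$, the following hold on $\Omega_n$. For $\ell_n\le s\le1$,*

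$$|\widehat W(s)-W(s)|\lesssim s\rho(s)+(s\ell_n)^{1/2}.\tag{3.3}$$

*For all $t\ge0$ and $n^{-1/3}\le h\le1$,*

$$\hat\theta_h(t)-\theta(t)=(\mathbb P_n-P)\psi_t+\Delta_h(t),\qquad|\Delta_h(t)|\lesssim(1+h^{-3}\mathbb P_nQ_t)\{h\rho(h^2)+b_n\}.\tag{3.4}$$

PROOF. See the Appendix. □

## 4. Uniform consistency

Let $\|\cdot\|$ be the supremum norm on $[0,\infty)$, and put

$$\sigma_n(h)=(\ell_n/h)^{1/2}+b_n,\qquad\varepsilon_\rho(u)=\inf_{0<h\le1}\{h\rho(h^2)+(u/h)^{1/2}\}.$$

**LEMMA 2.** *There is a constant $c_1$, depending only on $B$, such that for every model in $\mathcal P(\rho)$, on $\Omega_n$,*

$$\|\hat\theta_h-\theta\|\le c_1\{h\rho(h^2)+\sigma_n(h)\}\qquad\text{for all }\ell_n^{1/3}\le h\le1.$$

PROOF. Since $h^3\ge\ell_n$, (3.1) and (3.2) give $\mathbb P_nQ_t\lesssim h^3$, which bounds $\Delta_h$. The first term of $\psi_t$ contributes to $(\mathbb P_n-P)\psi_t$ at most a multiple of $h^{-1}\{(h\ell_n)^{1/2}+\ell_n\}$. The numerator of the second term is an average of indicators of members of $\mathcal Q$ contained in $Q_t$. That term therefore contributes at most a multiple of $h^{-2}\{(h^3\ell_n)^{1/2}+\ell_n\}$. Both quantities are $\lesssim(\ell_n/h)^{1/2}$. □

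We choose the bandwidth by Lepski's method [16]. Let $\mathcal H=\{2^j\ell_n^{1/3}:j\ge0\}\cap(0,1]$. Let $\hat h$ be the largest $h\in\mathcal H$ such that

$$\|\hat\theta_h-\hat\theta_{h'}\|\le4c_1\sigma_n(h')\qquad\text{for all }h'\le h\text{ in }\mathcal H.$$

This choice involves neither $\rho$ nor $w$.

**THEOREM 1.** *For every $\rho$ and every model in $\mathcal P(\rho)$:*

(a) *if $n^{-1/3}\le h\le1$, then $\sup_tE|\widehat S_h(t)-S(t)|\lesssim h\rho(h^2)+(nh)^{-1/2}+b_n$;*

(b) *with probability at least $1-n^{-2}$, $\|\widehat S_{\hat h}-S\|\lesssim\varepsilon_\rho(\ell_n)+b_n$.*

PROOF. (a) Off $\Omega_n$ the error is at most 1. On $\Omega_n$ use (2.7) and (3.4), and take expectations. By (3.2), $E\mathbb P_nQ_t\lesssim h^3$ and $E|(\mathbb P_n-P)\psi_t|\lesssim(nh)^{-1/2}$.

(b) Let $h^*$ be the largest $h\in\mathcal H$ with $h\rho(h^2)\le\sigma_n(h)$. It exists because $h=\ell_n^{1/3}$ qualifies. On $\Omega_n$, Lemma 2 gives $\|\hat\theta_h-\theta\|\le2c_1\sigma_n(h)$ for all $h\le h^*$ in $\mathcal H$. Hence $\hat h\ge h^*$, and

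$$\|\hat\theta_{\hat h}-\theta\|\le6c_1\sigma_n(h^*).$$

If $h\le2h^*$, then $\sigma_n(h)\ge\sigma_n(h^*)/\sqrt2$. If $2h^*<h\le1$, then the maximality of $h^*$ gives $h\rho(h^2)>\sigma_n(2h^*)\ge\sigma_n(h^*)/\sqrt2$. Thus $\sigma_n(h^*)\le\sqrt2\{\varepsilon_\rho(\ell_n)+b_n\}$, and (2.7) completes the proof. □

The Borel–Cantelli lemma gives the following consequence.

**COROLLARY 1.** *Under stationarity and the bounds on $F$ in Section 2.2, $\widehat S_{\hat h}$ is uniformly strongly consistent on $[0,\infty)$, whatever the censoring. Almost surely, $\|\widehat S_{\hat h}-S\|$ is $O(\ell_n^{1/3})$ under scheme (i), $O(\ell_n^{3/7})$ under scheme (ii), and $O(b_n)$ under scheme (iii).*

The running infimum of $\widehat S_{\hat h}$ is monotone and obeys the same bounds.

## 5. Weak convergence

Let $\hat\psi_t$ be $\psi_t$ with $\widehat W(\eta)$ in place of $W(\eta)$, and let $\hat\xi=\hat\psi_t-\widetilde S_h(t)\hat\psi_0$. Part (a) below yields confidence intervals. Under scheme (ii) they are valid for $n^{-1/3}\ll h\ll n^{-1/7}$, without knowledge of the bound $L$.

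**THEOREM 2.** (a) *Fix $t>0$, and suppose that $nh^3\to\infty$, $h(\log n)^3\to0$ and $nh^3\rho(h^2)^2\to0$. Then, uniformly over the models in $\mathcal P(\rho)$ with $S(t)\ge1/B$,*

$$\frac{\sqrt n\,\hat\theta_h(0)\{\widetilde S_h(t)-S(t)\}}{(\mathbb P_n\hat\xi^2)^{1/2}}\xrightarrow{w}N(0,1).$$

(b) *Under scheme (iii), take $h=1$. Then*

$$\sqrt n\left\{\frac{\hat\theta_1(t)}{\hat\theta_1(1)}-\frac{S(t)}{S(1)}\right\},\qquad t\ge1,$$

*converges weakly in $\ell^\infty[1,\infty)$ to a centered Gaussian process.*

PROOF. (a) Consider any sequence of such models, and let $\xi=\psi_t-S(t)\psi_0$. The conditions on $h$ give $(nh)^{1/2}\{h\rho(h^2)+b_n\}\to0$. By (2.8) and (3.4),

$$\hat\theta_h(0)\{\widetilde S_h(t)-S(t)\}=(\mathbb P_n-P)\xi+o_P\{(nh)^{-1/2}\}.$$

Once $h<t$, we have $\psi_0=0$ and $\psi_t\ge1/h$ on $\{t<A\le t+h\}$. Since $S$ is Lipschitz, this event has probability at least a multiple of $h$. With (3.2) this gives $\operatorname{Var}\xi\sim P\xi^2\asymp1/h$. Lindeberg's condition holds because $|\xi|(h/n)^{1/2}\lesssim(nh^3)^{-1/2}$.

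Moreover $\operatorname{Var}(h\mathbb P_n\xi^2)\lesssim(nh^3)^{-1}$, so $\mathbb P_n\xi^2/P\xi^2\to1$ in probability. Finally, (3.3) gives $\widehat W(\eta)/W(\eta)\to1$ in probability, and $\widetilde S_h(t)$ is consistent. Hence $|\hat\xi-\xi|\le o_P(1)(\psi_t+\psi_0)$, and $\xi$ may be replaced by $\hat\xi$.

(b) For $t\ge1$,

$$\hat\theta_1(t)=\mathbb P_n(t<A\le t+1)+\mathbb P_n[\delta1\{R\le1\}g_t(X)]/\widehat W(1).$$

With probability tending to one, $\widehat W(1)$ is the ratio that defines it, since $1/B\le W(1)\le1$. All the functions averaged here lie in the closed convex hull of the indicators of $\mathcal Q$, which is a Donsker class ([23], Theorem 2.10.3). By (2.4)–(2.6) with $\rho=0$, replacing $\mathbb P_n$ by $P$ yields exactly $\theta(t)$. The delta method shows that $\hat\theta_1(t)$ is asymptotically linear, uniformly in $t\ge1$, with influence function

$$\chi_t=\psi_t-\theta(t)-\frac{\int g_t\,dF}{\mu\bar pW(1)}\big[\delta1\{R\le1\}\phi(X)-W(1)1\{1<A\le2\}\big].$$

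The ratio in the statement then has influence function $\{\chi_t-\chi_1S(t)/S(1)\}/\theta(1)$. □

## 6. Asymptotic optimality

Our estimator ignores the censoring times and all late deaths. To show that nothing is lost in rate, we must construct a dropout mechanism that conceals a change in $F$ from these observations as well.

Suppose that $\rho(1)>0$. Let $\nu$ be the measure on $[0,1]$ with $\nu[0,s]=\nu_s:=\rho(s)/2$. Call a censoring mechanism *$\nu$-dominated* if $P(C\in ds\mid A,R)\le\nu(ds)$ on $[0,1]$, with the remaining mass at $\infty$. Such a mechanism satisfies (2.2). If $\rho(r)=\min(Lr,1)$, its hazard is at most $L$, so it belongs to scheme (ii).

Let $\pi_0(a,r)=q(a)e^{-r}$, which is (2.1) for the standard exponential $F$, and let $E_0$ denote expectation under $\pi_0$. Let $P_0$ be the law of the data when $C$ is independent of $(A,R)$, with law $\nu/2$ on $[0,1]$ and the remaining mass at $\infty$.

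**LEMMA 3.** *Let $\eta\in[0,1]$ satisfy $\rho(\eta)>0$, and let $\pi_1=\pi_0(1+d)$ be a probability density with $|d|\le\rho(\eta)/32$. Put $\bar d(a)=\int_\eta^\infty d(a,r)e^{-r}dr$. There is a $\nu$-dominated mechanism under which, when $(A,R)$ has density $\pi_1$, the law $P_1$ of the data satisfies*

$$\chi^2(P_1,P_0)\le\frac43E_0[d^21\{R\le\eta\}]+\frac{2e}{\nu_1}E_0\bar d(A)^2.$$

PROOF. For $s\in[0,1]$ define

$$z(a,s,r)=\frac{d(a,r)1\{s\le\eta<r\}}{\nu_\eta}+e\,\bar d(a)1\{r>1\}\left(\frac1{\nu_1}-\frac{1\{s\le\eta\}}{\nu_\eta}\right).$$

The first term hides the excess deaths after time $\eta$ by early dropout. The second changes the dropout times of long survivors, so that those early dropouts do not stand out.

We have $|z|\le(1+e)/16<1/4$. Hence

$$P(C\in ds\mid A=a,R=r)=\frac{1/2+z(a,s,r)}{1+d(a,r)}\,\nu(ds)$$

defines a $\nu$-dominated mechanism.

The subdensity of an observed death at $(a,r)$ is at least $3\pi_0/4$ under $P_0$. Under $P_1$ it differs from this by

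$$\pi_0(a,r)\Big\{d(a,r)-\int_{[0,r)}z(a,s,r)\,\nu(ds)\Big\}=\pi_0(a,r)d(a,r)1\{r\le\eta\},$$

because the second term of $z$ has $\nu$-integral zero.

The subdensity of a censored observation at $(a,s)$, with respect to $da\,\nu(ds)$, is $q(a)e^{-s}/2\ge q(a)/(2e)$ under $P_0$. Under $P_1$ it differs from this by

$$q(a)\int_s^\infty z(a,s,r)e^{-r}dr=q(a)\bar d(a)/\nu_1.$$

Adding the two contributions to $\chi^2$ proves the lemma. □

In the next theorem the infima are over all estimators based on the complete data $(A_i,R_i\wedge C_i,\delta_i)$, $i\le n$. The constants may depend on $B$, $\rho$ and $t$.

**THEOREM 3.** *Suppose that $\rho(r)\ge r^\gamma$ near zero for some $\gamma<\infty$. For every $t>0$,*

$$\inf_T\sup_{\mathcal P(\rho)}E|T-S(t)|\asymp\varepsilon_\rho(1/n),\qquad\inf_T\sup_{\mathcal P(\rho)}E\|T-S\|\asymp\varepsilon_\rho(\ell_n).$$

*The same holds when the mechanisms are required to be $\nu$-dominated. In particular, if $\rho(r)=\min(Lr^\gamma,1)$ with $L>0$ and $\gamma\ge0$, the two rates are*

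$$n^{-(2\gamma+1)/(4\gamma+3)}\qquad\text{and}\qquad\ell_n^{(2\gamma+1)/(4\gamma+3)}.$$

PROOF. For $u=1/n$ or $u=\ell_n$, let $h$ solve $h^3\rho(h^2)^2=u$. By monotonicity,

$$(u/h)^{1/2}\le\varepsilon_\rho(u)\le2(u/h)^{1/2}.$$

For large $n$ we also have $u^{1/3}\le h\le u^{1/(4\gamma+3)}$. Thus $b_n=o\{\varepsilon_\rho(u)\}$, and the upper bounds follow from Theorem 1.

For the lower bounds take $S_0(x)=q(x)=e^{-x}$. Let $\varphi$ be smooth and supported in $(-1,1)$, with $\varphi(0)=1$ and $\int\varphi=0$. For a small constant $c>0$, put

$$S_1(x)=e^{-x}+\epsilon\varphi\{(x-t)/h\},\qquad\epsilon=ch\rho(h^2)=c(u/h)^{1/2}.$$

For large $n$, $S_1(0)=1$ and $\int S_1=1$. The stationary density of $(A,R)$ under $S_1$ is $\pi_0(1+d)$, where, with $\eta=h^2$,

$$d(a,r)=-\frac\epsilon he^{a+r}\varphi'\Big(\frac{a+r-t}h\Big),\qquad\bar d(a)=\epsilon e^a\varphi\Big(\frac{a+\eta-t}h\Big).$$

If $c$ is small, then $|d|\le\rho(\eta)/32$. It follows that $S_1$ is a survivor function satisfying the bounds of Section 2.2, and that Lemma 3 applies. We obtain

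$$\chi^2(P_1,P_0)\le c'(\epsilon^2\eta/h+\epsilon^2h)=2c'c^2u,$$

where $c'$ does not depend on $c$ or $n$. The Kullback–Leibler divergence between the laws of the two samples is at most $n\chi^2$.

For $u=1/n$ and small $c$, this divergence is at most $1/2$. Pinsker's inequality bounds the total variation distance by $1/2$, so every estimator of $S(t)$ has risk at least $\epsilon/4$ at one of the two models.

For $u=\ell_n$, use $m\asymp1/h$ such alternatives, with centers in $[1,2]$ and disjoint supports. Together with $S_0$ they are $\epsilon$-separated in supremum norm. Since $\log m\asymp\log n$, a small $c$ makes each divergence from $P_0^n$ at most $(\log m)/10$. Under these conditions, Theorem 2.5 of [22] states that every estimator errs by at least $\epsilon/2$ at one of the models, with probability bounded away from zero. □

Thus $\widehat S_{\hat h}$ attains the minimax rate in supremum norm simultaneously for all these $\rho$.

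## 7. The other sampling scheme: unspecified incidence

We now assume only (2.1). This is the general model for delayed entry.

### 7.1. Arbitrary dependence

Fix $\tau>0$; the implied constants may now depend on $\tau$ as well. Let $\mathcal P^*(\rho)$ be the class of models that satisfy (2.2) and have $q\ge1/B$ and $\lambda\le B$ on $[0,\tau]$. We assume that it is not empty.

Put $X_i^\circ=X_i$ if $\delta_i=1$, and $X_i^\circ=\infty$ otherwise. For $0<\eta\le1$, define

$$N(x)=\sum_i1\{X_i^\circ\le x\wedge(A_i+\eta)\},\qquad Y(x)=\sum_i1\{A_i<x\le X_i^\circ\wedge(A_i+\eta)\},$$

$$\widehat\Lambda_\eta(t)=\int_0^t\frac{dN}Y.$$

This is the Nelson–Aalen estimator with each follow-up stopped after time $\eta$, and with dropouts counted as alive until then.

**THEOREM 4.** (a) *Among the models with $q>0$ on $[0,\tau]$, $S(\tau)>0$, and (2.2) for some $\rho$ with $\rho(0)=0$, the law of the data determines $S$ on $[0,\tau]$. If $\rho(0)>0$, then $S$ is not identified in $\mathcal P^*(\rho)$.*

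(b) *Uniformly over $\mathcal P^*(\rho)$, for $n\eta\ge1$,*

$$E\sup_{t\le\tau}|\widehat\Lambda_\eta(t)-\Lambda(t)|\lesssim\rho(\eta)+(n\eta)^{-1/2}+\ell_n^{1/2}.$$

*If $\rho(r)\ge r^\gamma$ near zero for some $\gamma<\infty$, the minimax risk for $S$, either at a point of $(0,\tau]$ or in supremum norm on $[0,\tau]$, is of exact order*

$$\inf_{0<\eta\le1}\{\rho(\eta)+(n\eta)^{-1/2}\}.$$

*The same holds for $\nu$-dominated mechanisms. Under scheme (ii) this order is $n^{-1/3}$.*

(c) *Consider a model in $\mathcal P^*(\rho)$ with $q$ continuous on $[0,\tau]$. If $n\eta/\log n\to\infty$, $\eta\log n\to0$ and $n\eta\rho(\eta)^2\to0$, then*

$$(n\eta)^{1/2}\{\widehat\Lambda_\eta(t)-\Lambda(t)\}\xrightarrow{w}\mathbb B\Big(\int_0^t\lambda/q\Big)\qquad\text{in }D[0,\tau],$$

*where $\mathbb B$ is a standard Brownian motion.*

PROOF. Given $A=a$, the variable $X^\circ$ has hazard

$$\alpha(a,x)=\frac{f(x)K(a,x-a)}{S(x)+\int_a^xf(y)\{1-K(a,y-a)\}\,dy}.$$

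For $a<x\le(a+\eta)\wedge\tau$, the integral is at most $\rho(\eta)\{1-S(x)\}$. Therefore

$$\{1-\rho(\eta)/S(\tau)\}\lambda(x)\le\alpha(a,x)\le\lambda(x).\tag{7.1}$$

The measure $dEN(x)/EY(x)$ is determined by the law of the data. Its density is an average of $\alpha(a,x)$ over such $a$, so it also satisfies (7.1). Letting $\eta\to0$ proves the first half of (a).

*Upper bound.* Use the filtration generated by all the $A_i$ and by the processes $1\{X_i^\circ\le x\}$. Then $N$ has intensity $Y\bar\alpha$, where $\bar\alpha(x)$ is the average of $\alpha(A_i,x)$ over the risk set. With $J=1\{Y>0\}$,

$$\widehat\Lambda_\eta(t)=\int_0^tJ\bar\alpha+M(t),\qquad\langle M\rangle(t)=\int_0^t\frac{J\bar\alpha}Y,$$

where $M$ is a martingale. The variable $Y(x)$ is binomial, with success probability

$$y(x)\ge S(\tau)(x\wedge\eta)/B,\qquad S(\tau)\ge e^{-B\tau}.$$

Both $E(J/Y)$ and $P(J=0)$ are at most $\min\{1,2/(ny)\}$. The integral of this function is $\lesssim\ell_n$ over $[0,\eta\wedge\tau]$, and $\lesssim(n\eta)^{-1}$ over the rest of $[0,\tau]$. Doob's inequality and (7.1) give the first bound in (b). It passes to $\exp(-\widehat\Lambda_\eta)$, and the term $\ell_n^{1/2}$ is negligible when $\rho(r)\ge r^\gamma$ near zero.

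*Lower bound.* Fix an admissible $q$, and compare the hazards $\lambda_0\equiv1$ and $\lambda_1=1+\epsilon1_{[0,\tau]}$, where $\epsilon=c\rho(\eta)$ and $c$ is small. Then $|d|\lesssim\epsilon$. Since $q$ is unchanged, $\int_0^\infty d(a,r)e^{-r}dr=0$, and so $|\bar d|\lesssim\epsilon\eta$. Lemma 3 gives

$$\chi^2(P_1,P_0)\le c'\epsilon^2\eta,$$

while $|S_1(t)-S_0(t)|\asymp\epsilon$ for fixed $t\in(0,\tau]$. Choose $\eta$ to solve $n\eta\rho(\eta)^2=1$. The two-point argument of Theorem 3 completes (b). If $\rho(0)>0$, take $\eta=0$. Then $P_1=P_0$, which completes (a).

*Weak convergence.* The bounds above show that $\int J\bar\alpha-\Lambda$, and $M$ on $[0,\eta]$, are uniformly $o_P\{(n\eta)^{-1/2}\}$. On $[\eta,\tau]$ we have $y(x)/\eta\to q(x)$ uniformly. The events counted by $Y(x)$ are rectangles in $(A,X^\circ)$. Applying (3.1) to rectangles therefore gives $Y(x)/(n\eta)\to q(x)$ uniformly in probability. Hence $n\eta\langle M\rangle(t)\to\int_0^t\lambda/q$, and the possible jump sizes $(n\eta)^{1/2}/Y$ tend to zero uniformly on $[\eta,\tau]$. Rebolledo's martingale central limit theorem ([1], Theorem II.5.1) gives (c). □

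The lower bound uses a one-parameter family of hazards. Its source is therefore the censoring, and not the size of the model for $F$.

### 7.2. Dropout governed by the time to death

Under scheme (iii), the observed deaths have subdensity

$$p(a,r)=q(a)w(r)f(a+r)/S(a),\qquad0<r\le1.$$

This is an age–period–cohort model, and such models determine their factors only up to an exponential trend [13]. Here the relation $f=-S'$ removes the ambiguity, except in one case. Since the time unit is arbitrary, the condition $t_0>1$ below only excludes the origin.

**THEOREM 5.** *Suppose that $K(a,r)=w(r)$ for $r\le1$, and let $I=[t_0,t_1]$ with $1<t_0<t_1$. Suppose that $w$ on $(0,1)$, and $q$ and $f$ on $(0,t_1+2)$, are positive and three times continuously differentiable. If $\lambda$ is not constant on $I$, then $S(t)/S(t_0)$ is identified for each $t\in I$. It has an estimator, requiring no knowledge of $w$ or $q$, that is $\sqrt n$-consistent and asymptotically normal. If constant hazards are admitted, identification fails.*

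PROOF. *An inversion formula.* Let $k$ be a smooth probability density with compact support in $(0,1)$. On $\mathcal R=[t_0-1,t_1]\times\operatorname{supp}k$, the data determine

$$u(a,r)=\log\{p(a,r)/q(a)\}=\log w(r)+\log f(a+r)+\Lambda(a).$$

For $a\in[t_0-1,t_1]$ and $x\in I$, define

$$U(a)=\int k(r)u(a,r)\,dr+\int_{t_0}^a\!\int k'(r)u(b,r)\,dr\,db,$$

$$V(x)=U(x)+\int k(r)\{u(x-r,r)-U(x-r)\}\,dr,\qquad Z(x)=\int_{t_0}^xe^V.$$

Let $G(a)=\int k(r)\log f(a+r)\,dr$ and $\vartheta=\int k'\log w$. Since $\int k'=0$, integration by parts gives $\int k'(r)u(b,r)\,dr=\vartheta-G'(b)$. The terms in $G$ cancel, leaving

$$U(a)=\Lambda(a)+\vartheta a+\text{const}.$$

Substituting this in $V$ gives $V=\Lambda+\log f+\text{const}=\log\lambda+\text{const}$. Thus $\lambda=\kappa e^V$ for some $\kappa>0$, and on $I$,

$$U(x)=\kappa Z(x)+\vartheta x+\text{const}.$$

The functions $Z$, $x$ and $1$ are linearly independent exactly when $\lambda$ is not constant on $I$. In that case $\kappa$ is the coefficient of $Z$ in the least squares regression of $U$ on these functions in $L_2(I)$. Consequently

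$$S(t)/S(t_0)=\exp\{-\kappa Z(t)\}=:\Psi_t(u),$$

which proves identification.

*Estimation.* The maps from $u$ to $U$ and to $V$ are bounded and linear in supremum norm. The coefficient $\kappa$ is a rational function of finitely many inner products, with nonzero denominator. Hence $\Psi_t$ is twice continuously differentiable near $u$ in $C(\mathcal R)$.

Its derivative in a direction $\dot u$ is a finite sum of integrals over $I$ of the corresponding $\dot U$ and $\dot V$ against bounded functions. By Fubini's theorem it equals $\int_{\mathcal R}\zeta\dot u$ for a bounded function $\zeta$, which we set to zero off $\mathcal R$.

Estimate $p$ and $q$ by kernel estimators with bandwidth $n^{-1/5}$. Use Lipschitz, compactly supported product kernels whose first and second moments vanish. Uniformly on $\mathcal R$, the biases are $O(n^{-3/5})$, and the standard uniform bound for kernel estimators [10] gives stochastic errors $O_P\{n^{-3/10}(\log n)^{1/2}\}$. With probability tending to one, $\hat u=\log(\hat p/\hat q)$ is well defined, and

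$$\Psi_t(\hat u)-\Psi_t(u)=\int_{\mathcal R}\zeta\left\{\frac{\hat p-E\hat p}p-\frac{\hat q-E\hat q}q\right\}+O_P(n^{-3/5}\log n).$$

The integral equals $\mathbb P_n-P$ applied to the function

$$\delta\,\frac{\zeta(A,R)}{p(A,R)}-\frac{\int\zeta(A,r)\,dr}{q(A)},$$

with each of its two ratios convolved with the corresponding kernel. These ratios are bounded and compactly supported, and $p$ and $q$ are bounded near their supports. The convolutions therefore converge in $L_2(P)$. So $\Psi_t(\hat u)$ is asymptotically linear, with the displayed influence function.

*The exception.* Let $F$ be exponential with any rate $\lambda\in[1,2]$. Let $C=\infty$ with probability $w(R)=\lambda^{-1}e^{-(2-\lambda)R}$, and $C=0$ otherwise. Then the deaths have subdensity $q(a)e^{-2r}$, and the remaining mass $q(a)/2$ is censored at zero. The law of the data does not depend on $\lambda$. □

## 8. Concluding remarks

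Delayed entry, usually regarded as a source of bias, also protects against dependent censoring. The attainable rate depends on the behavior of $K(a,r)$ near $r=0$. Effort spent on tracing lost subjects is thus most valuable at the start of follow-up.

Three limitations should be noted. First, we retain independent truncation, and Theorem 4 relies on it most heavily just after recruitment. A failure to recruit the moribund would therefore matter more here than in the usual analysis. Second, our optimality results concern rates. We have not optimized constants such as $c_1$, and we do not claim that the estimators of Theorems 2(b) and 5 are efficient. Third, the $\sqrt n$ results are for survival conditional on reaching a positive duration. For $S$ itself under scheme (iii), we obtain this rate under stationarity and up to a logarithmic factor.

## APPENDIX

PROOF OF LEMMA 1. We work on $\Omega_n$. Since $\phi(X)=\int_1^21\{X>y\}\,dy$ and $P(R\le s)\le s/\mu$, (3.1) gives, for $s\ge\ell_n$,

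$$|(\mathbb P_n-P)[\delta1\{R\le s\}\phi(X)]|\lesssim(s\ell_n)^{1/2}.$$

Also $|\mathbb P_n(1<A\le2)-\bar p|\lesssim\ell_n^{1/2}$, and $\bar p\ge B^{-2}$. With (2.6), this proves (3.3) for the ratio that defines $\widehat W(s)$. Projection on $[s/(2B),2s]$ cannot increase the error, since that interval contains $W(s)$.

Using (2.4), (2.5) and $R\le X$, write $\Delta_h(t)=I+II+III$, where

$$I=\frac1\mu\int_{x>\eta}g_t(x)\left\{\frac{W_x(\eta)}{W(\eta)}-1\right\}dF(x),$$

$$II=\mathbb P_n[\delta1\{R\le\eta<X\}g_t(X)]\left\{\frac1{\widehat W(\eta)}-\frac1{W(\eta)}\right\},$$

$$III=\mathbb P_n[\delta v(X)]-\frac1\mu\int_0^\eta g_t\,dF,\qquad v(x)=\frac{1\{x_n<x\le\eta\}g_t(x)}{\widehat W(x)}.$$

By (2.5), $|I|\lesssim h\rho(\eta)$. Since $\eta\ge n^{-2/3}\ge\ell_n$, (3.3) gives

$$|II|\lesssim\frac{\mathbb P_nQ_t}\eta\{\rho(\eta)+(\ell_n/\eta)^{1/2}\}=\frac{\mathbb P_nQ_t}{h^3}\{h\rho(\eta)+\ell_n^{1/2}\}.$$

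In $III$, the integral over $[0,x_n]$ is $\lesssim n^{-1/2}$. If $x_n=\eta$, there is nothing more to bound. Suppose then that $x_n=n^{-1/2}<\eta$. Treating $v$ as a fixed function under $P$, we obtain from (2.5) and (3.3)

$$\left|P[\delta v(X)]-\frac1\mu\int_{x_n}^\eta g_t\,dF\right|\lesssim\int_{x_n}^\eta\left|\frac{W_x(x)}{\widehat W(x)}-1\right|dx\lesssim\int_0^\eta\{\rho(\eta)+(\ell_n/x)^{1/2}\}\,dx\lesssim h\rho(\eta)+\ell_n^{1/2}.$$

It remains to bound $(\mathbb P_n-P)[\delta v(X)]$. The function $v$ is nonincreasing on $(t\vee x_n,\eta]$, vanishes elsewhere, and satisfies $v(x)\le2B/x$. For $y>0$, the set $\{v>y\}$ is therefore an interval contained in $(0,\min(1,2B/y)]$, and it is empty when $y\ge2B\sqrt n$.

The corresponding event $\{\delta=1,v(X)>y\}$ belongs to $\mathcal Q$. Because (3.1) holds for all members of $\mathcal Q$ at once, it applies even though $v$ is random. Since $P(X\le x)\lesssim x^2$,

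$$|(\mathbb P_n-P)[\delta v(X)]|\lesssim\int_0^{2B\sqrt n}\{\min(1,1/y)\ell_n^{1/2}+\ell_n\}\,dy\lesssim b_n.$$

Adding the bounds for $I$, $II$ and $III$ proves (3.4). □
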